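# Lift vs drag: sum rule and sharp bounds for the Iordanskii force on vortex and spinning string.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact constraint which the gravitational Aharonov-Bohm effect imposes on the force on a spinning string with an arbitrary core. Drag and lift are given by the trace of $1-W$, where the operator $W$ has the Aharonov-Bohm phase factor as its determinant. For a lossless core this leads to an optimal bound, a cycloid, on the deviation of the lift from its topological values. For a wide regular core the Iordanskii force keeps its low-temperature form at all temperatures, with an explicit error bound. For a free vortex in a Bose superfluid we obtain the first temperature correction to the Iordanskii force, which is universal.

*Introduction.*

Scattering of quasiparticles produces two forces on a quantized vortex. One is the drag. The other is the lift, known as the Iordanskii force [1,2], which is a manifestation of the Aharonov-Bohm (AB) effect [2–5]. Volovik [6] identified the far field of the vortex with the metric of a spinning cosmic string. He concluded that a string with angular momentum $J$ per unit length, at rest in matter with momentum density ${\bf P}$, feels the force per unit length

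$$
{\bf f}_{\rm Iordanskii}=\kappa\,{\bf P}\times\hat{\bf z},\qquad \kappa=8\pi GJ. \tag{1}
$$

This was derived for an infinitely thin string at low temperature. The transverse cross section of that string is $k\sigma_\perp=\sin\Phi$, where $k$ is the transverse wave number and $\Phi$ is the AB phase. Eq.(1) corresponds to the first-order term $k\sigma_\perp=\Phi$.

Beyond first order the force has been studied in particular models. Nielsen and Hedegård [7] computed it numerically for a circular flux tube. Wexler and Thouless [8] found a term cubic in $\Phi$, but disputed the linear one. Recently Furtado et al. [9] obtained $k\sigma_\perp\simeq\Phi-\Phi^3/24$ for the acoustic metric of an immobile vortex. They left open the role of dispersion, which enters at the same order.

We determine here what the AB phase fixes exactly, at any energy and without any symmetry of the core. The answer is the sum rule (8) and the optimal bound (11). We then extend Eq.(1) to all temperatures for a regular core, Eq.(21), and find the first correction to it for a free vortex, Eq.(25).

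*Spinning string with a core.*

We put $\hbar=c=1$. Outside a core of radius $R$ the interval is that of Ref.[6], with no deficit angle:

$$
ds^2=(dt+{\bf A}\cdot d{\bf r})^2-d{\bf r}^2-dz^2,\qquad {\bf A}={\kappa\over2\pi r}\,\hat{\boldsymbol\phi}. \tag{2}
$$

The matter is a collisionless gas of scalar test particles of mass $M$. The mode $\psi({\bf r})e^{-iEt+ip_zz}$ obeys

$$
\boldsymbol\Pi^2\psi=k^2\psi,\qquad \boldsymbol\Pi=-i\nabla+E{\bf A},\qquad k^2=E^2-M^2-p_z^2 .
$$

The AB phase is $\Phi=\kappa E\equiv2\pi\alpha$. The general solution at $r>R$ is

$$
\psi={1\over2}\sum_m i^me^{im\phi}\left[a_me^{-i\pi\alpha/2}H^{(2)}_{m+\alpha}(kr)+b_me^{i\pi\alpha/2}H^{(1)}_{m+\alpha}(kr)\right]. \tag{3}
$$

The scattering matrix is defined by $b=Sa$. A beam moving in the direction $\phi_0$ has the same converging waves at infinity as a unit plane wave. Thus $a_m=e^{-im\phi_0}$, and the current density is $2k$.

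For the thin string the radial functions are $J_{|m+\alpha|}$. Its scattering matrix $S^0$ is diagonal, with $S^0_m=e^{-i\pi\alpha}$ for $m+\alpha\ge0$ and $S^0_m=e^{i\pi\alpha}$ for $m+\alpha<0$.

By a core we mean any stationary, $z$-independent modification of the linear wave equation at $r\le R$. It may be a metric, a potential or a boundary condition, local or not. We require only that scattering be well posed in the following sense. Split $\psi$ into the thin-string wave with the same $a_m$ and an outgoing remainder. On some circle $r=R_1>R$ the $L^2$ norm of the remainder must be bounded by a constant times the norms of the thin-string wave and of finitely many of its derivatives.

Applying this condition to a single incident harmonic $m'$ gives, for some $C$ and $l$,

$$
|(S-S^0)_{mm'}|\le {C\,(1+|m'|)^l\over |H^{(1)}_{|m+\alpha|}(kR_1)|}\;{(kR_1/2)^{|m'+\alpha|}\over\Gamma(|m'+\alpha|+1)} .
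$$

Both factors decay faster than exponentially. Hence

$$
\sum_{m,m'}|(S-S^0)_{mm'}|<\infty , \tag{4}
$$

and $S-S^0$ is of trace class. Unless stated otherwise the core is lossless, so that $S$ is unitary.

*Force from the momentum flux.*

The exterior metric has the single-valued Killing vectors $\partial_i-A_i\partial_t$. The force is therefore the inward flux, through any circle around the core, of the conserved stress tensor

$$
T_{ij}=2\,{\rm Re}\,(\overline{\Pi_i\psi}\,\Pi_j\psi)-\delta_{ij}\left(|\boldsymbol\Pi\psi|^2-k^2|\psi|^2\right).
$$

Outside the core $[\Pi_x,\Pi_y]=0$, and so

$$
T_{ij}=\bar\psi\,\Pi_j\Pi_i\psi+\overline{\Pi_j\psi}\,\Pi_i\psi+i\left(\partial_iV_j-\delta_{ij}\nabla\cdot{\bf V}\right),\qquad {\bf V}=\bar\psi\,\boldsymbol\Pi\psi .
$$

The last term is a curl and has no flux through a closed curve. With $\Pi_+=\Pi_x+i\Pi_y$ one obtains

$$
F_x+iF_y=i\oint r\,d\phi\,\left(\bar\psi\,\partial_r\Pi_+\psi-\partial_r\bar\psi\;\Pi_+\psi\right).
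$$

Cylinder functions obey $Z_\nu'(x)-\nu Z_\nu(x)/x=-Z_{\nu+1}(x)$. Hence $\Pi_+$ acts on both sets of amplitudes in Eq.(3) as $kU$, where $U$ is the shift $(Ua)_{m+1}=a_m$. The Wronskian of the Hankel functions then gives

$$
F_x+iF_y=2k\sum_m\left(\bar a_{m+1}a_m-\bar b_{m+1}b_m\right). \tag{5}
$$

On a circle of finite radius $r>R_1$ the series (3) converges absolutely with all its derivatives, so Eq.(5) needs no regularization. In particular, we never add or subtract divergent series, which was the objection raised in Ref.[8].

We define the cross sections by ${\bf F}=2k\,(\sigma_\parallel{\bf k}+\sigma_\perp{\bf k}\times\hat{\bf z})$ and average them over $\phi_0$. Introduce the operator

$$
W=U^\dagger S^\dagger US .
$$

For the beam $Ua=e^{i\phi_0}a$. By Eq.(4) the sum in Eq.(5) can be rearranged into $e^{i\phi_0}\sum\bar a_m(1-W)_{mm'}a_{m'}$. Only the diagonal elements survive the average, and

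$$
X-iY={\rm Tr}\,(1-W),\qquad X\equiv k\sigma_\parallel,\quad Y\equiv k\sigma_\perp . \tag{6}
$$

For an axisymmetric core $S_m=e^{2i\delta_m}$, and $W$ is diagonal with eigenvalues $e^{2i(\delta_m-\delta_{m+1})}$. Eq.(6) then reduces to the known phase-shift formulas [2,7,10].

The transverse velocity of a particle is $v_\perp=\kappa k/\Phi$. A distribution $n({\bf p})$ thus exerts the force

$$
{\bf f}=\kappa\int{d^3p\over(2\pi)^3}\,n({\bf p})\left[{X\over\Phi}\,{\bf p}_\perp+{Y\over\Phi}\,{\bf p}\times\hat{\bf z}\right], \tag{7}
$$

averaged over the orientation of the core. The lift equals Eq.(1) if $Y=\Phi$.

For matter in equilibrium with a small drift velocity ${\bf v}_n\perp\hat{\bf z}$, Eq.(7) becomes

$$
{\bf f}=D{\bf v}_n+D_\perp{\bf v}_n\times\hat{\bf z},\qquad D=\kappa\rho_n\langle X/\Phi\rangle,\qquad D_\perp=\kappa\rho_n\langle Y/\Phi\rangle .
$$

The average is taken with the weight $-\tfrac12p_\perp^2\,\partial n/\partial E$, whose integral is the normal density $\rho_n$. For a core of fixed orientation, $D$ and $D_\perp$ are the isotropic and antisymmetric parts of the friction tensor.

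*Gravitational Aharonov-Bohm effect as a sum rule.*

We use standard properties of the Fredholm determinant of $1+$(trace class) [11]. It is multiplicative and unitarily invariant, and it goes to its complex conjugate under taking the adjoint. It equals the product of the eigenvalues, while the trace of a trace-class operator equals the sum of its eigenvalues (Lidskii's theorem).

For the thin string the operator $W^0$ is diagonal, with entries $S^0_m\bar S^0_{m+1}$. They all equal 1, except the entry with $m+\alpha<0\le m+1+\alpha$, which equals $e^{i\Phi}$.

For any other core write $S=S^0K$, where $K-1$ is of trace class by Eq.(4). Then

$$
W=(U^\dagger K^\dagger U)\,W^0\,K ,
$$

and $\det W=|\det K|^2e^{i\Phi}$. For a lossless core $K$ is unitary, so

$$
\det W=e^{i\Phi}. \tag{8}
$$

The core has dropped out.

In finite dimensions the determinant of such a commutator would be 1. Its departure from 1 in infinite dimensions is familiar from the Helton-Howe-Pincus formula, and these determinants have been used in the theory of quantized Hall transport [12]. To our knowledge they have not been applied to the force on a vortex.

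Let $e^{i\theta_j}$, with $-\pi<\theta_j\le\pi$, be the eigenvalues of $W$. The $\theta_j$ play the role of deflection angles, and $\sum|\theta_j|<\infty$. Eqs.(6) and (8) read

$$
X=\sum_j(1-\cos\theta_j),\qquad Y=\sum_j\sin\theta_j,\qquad \sum_j\theta_j=\Phi+2\pi\ell , \tag{9}
$$

with integer $\ell$. For an axisymmetric core the last sum telescopes. Replacing $\sin\theta_j$ by $\theta_j$ then gives Sonin's derivation of the Iordanskii force [2,13]. We now bound the error of this replacement.

*Asymmetric vs transport cross section.*

Define the function $g$ by an arc of the cycloid,

$$
g(1-\cos t)=t-\sin t,\qquad 0\le t\le\pi . \tag{10}
$$

Its slope $\tan(t/2)$ increases and $g(0)=0$. Therefore $\sum g(X_j)\le g(\sum X_j)$ for nonnegative $X_j$ with $\sum X_j\le2$.

Take $X_j=1-\cos\theta_j$, so that $|\theta_j-\sin\theta_j|=g(X_j)$. Eq.(9) then shows that every lossless core with $X\le2$ obeys

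$$
\boxed{\;|Y-\Phi-2\pi\ell|\le g(X)=\arccos(1-X)-\sqrt{X(2-X)}\;} \tag{11}
$$

At small drag $g(X)\simeq(\sqrt2/3)X^{3/2}$. The thin string has a single nonzero angle and saturates Eq.(11) at every energy. Thus the law $Y=\sin\Phi$ is the extreme case: no lossless core with the same drag lies further from the values $\Phi+2\pi\ell$.

There is no other constraint. To show this, take any finitely many angles $\theta_m$ whose sum is $\Phi$ modulo $2\pi$, and set all other angles to zero. Put $S_m=e^{i\pi\alpha}$ at large negative $m$ and $S_{m+1}=S_me^{-i\theta_m}$. This matrix differs from $S^0$ in finitely many entries. Each radial function in Eq.(3) is then real up to a constant factor. Imposing its logarithmic derivative at $r=R$ as the boundary condition in that channel defines a lossless core with the prescribed angles.

Now fix $X\le2$ and choose two angles of opposite signs, which contribute $X_1$ and $X-X_1$ to the drag. Their contribution to $\sum(\theta-\sin\theta)$ is $g(X_1)-g(X-X_1)$, which covers the interval $[-g(X),g(X)]$. Divide the rest of $\Phi+2\pi\ell$ into many equal small angles. These contribute arbitrarily little both to $X$ and to $\sum(\theta-\sin\theta)$. Since $g(2)=\pi$, all values of $Y$ are approached at $X=2$. Pairs $\pm\theta$ increase $X$ further without changing $Y$.

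Hence, at given $\Phi$, the closure of the set of attainable pairs $(X,Y)$ is exactly the union of the regions (11) over $\ell$ and the half-plane $X\ge2$.

Three consequences follow.

(i) Without drag the lift is quantized, $Y=\Phi+2\pi\ell$. Under a continuous change of the energy or of the core, $\ell$ cannot change until $X$ reaches 2.

(ii) A core can cancel the Iordanskii force only at the price of a large drag. If $Y=0$ and $0<\Phi<\pi$, then $X\ge g^{-1}(\Phi)$. At small $\Phi$ this threshold is $\tfrac12(6\Phi)^{2/3}$, to be compared with $X\simeq\Phi^2/2$ for the thin string.

(iii) Since $g(X)/X$ increases, the contributions to $D$, $D_\perp$ and $\rho_n$ of any set of states with $\ell=0$ and $X\le X_*\le2$ obey

$$
|D_\perp-\kappa\rho_n|\le{g(X_*)\over X_*}\,D\le{\pi\over2}\,D . \tag{12}
$$

A similar bound holds for an absorbing core, $\|S\|\le1$. Eq.(6) still gives the force from the incident particles, and the eigenvalues $w_j$ of $W$ lie in the unit disc. Put $X_j=1-{\rm Re}\,w_j\ge0$ and $\theta_j=\arg w_j$. If $X<1$, all $w_j$ have positive real part. Then $\det W=|\det K|^2e^{i\Phi}$ is nonzero, and again $\sum\theta_j=\Phi+2\pi\ell$. The quantity

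$$
|\theta_j-{\rm Im}\,w_j|=|\theta_j|-(1-X_j)\tan|\theta_j|
$$

is largest at $\cos^2\theta_j=1-X_j$, where it equals $\tfrac12g(2X_j)$. Summation gives a cycloid of half the size:

$$
|Y-\Phi-2\pi\ell|\le\tfrac12\,g(2X),\qquad X<1 . \tag{13}
$$

We do not claim that this last bound is optimal.

*Iordanskii force on spinning string at arbitrary temperature.*

Consider the regular core obtained by continuing the interval (2) to $r<R$ with an axisymmetric azimuthal ${\bf A}$. Let its vorticity $\Omega(r)=(\nabla\times{\bf A})_z$ be piecewise continuous, with

$$
0\le\Omega\le\Omega_0,\qquad \int\Omega\,d^2r=\kappa .
$$

If $\Omega_0R<2$, then $|{\bf A}|<1$ everywhere and there are no closed timelike curves. Put $\epsilon=\Omega_0R/v_\perp$. We show that $Y\le\Phi$ for any $\epsilon$, and that for $\epsilon\le1/10$

$$
\left(1-\tfrac83\epsilon^2\right)\Phi\le Y\le\Phi,\qquad X\le2\epsilon\,\Phi . \tag{14}
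$$

There is no restriction on $\Phi$ or on $kR$. The proof uses Prüfer angles and a Rellich-Morawetz identity. It establishes in turn the sign of the deflection angles, their sum and their size.

Let $B=E\Omega$ and $\mu(r)=m+\int_0^rB\,r'dr'$. Let $u$ be the real regular solution in the channel $m$,

$$
(ru')'=(\mu^2/r-k^2r)\,u , \tag{15}
$$

and let $w$ be the one in the channel $m+1$. Both are normalized to the amplitude $\sqrt{2/\pi kr}$ at infinity. Define $\tilde u$ and $\tilde w$ by the left-hand equations below. The right-hand ones then follow from Eq.(15):

$$
\begin{aligned}
u'&={\mu\over r}u-k\tilde u, & \tilde u'&=-{\mu+1\over r}\tilde u+\Big(k+{B\over k}\Big)u,\\
w'&=-{\mu+1\over r}w+k\tilde w,\qquad & \tilde w'&={\mu\over r}\tilde w-\Big(k-{B\over k}\Big)w .
\end{aligned} \tag{16}
$$

The vectors $(u,\tilde u)$ and $(\tilde w,w)$ do not vanish at $r>0$. Let $\beta$ and $\gamma$ be their continuous polar angles. Near the axis $u\propto r^{|m|}$ and $w\propto r^{|m+1|}$. The signs can therefore be chosen so that both angles start from $0$ if $m\ge0$, and both from $-\pi/2$ if $m<0$. By Eq.(16), the difference $\Delta=\beta-\gamma$ obeys

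$$
\Delta'+h\Delta={B\over k}\left(\cos^2\beta+\sin^2\gamma\right)\ge0,\qquad h={2\mu+1\over r}\cos(\beta+\gamma){\sin\Delta\over\Delta}. \tag{17}
$$

Thus $\Delta\exp\int_R^rh\,dr'$ is nondecreasing. It vanishes as $r\to0$, where $h\simeq|2m+1|/r$. Hence $\Delta\ge0$.

At infinity $\Delta$ tends to $\delta_m-\delta_{m+1}$ modulo $\pi$. We may therefore choose the eigenphases of $W$ as

$$
\theta_m=2\Delta(\infty)\ge0 ,
$$

no longer restricting them to $(-\pi,\pi]$.

To find their sum, replace $\Omega$ by $\lambda\Omega$, with $0\le\lambda\le1$. Each $\theta_m$ is continuous in $\lambda$ and vanishes at $\lambda=0$. For $|m|>kR+\alpha$, Eq.(15) gives $u'/u>0$ at $r=R$. For such $m$ the Neumann function of order $\nu=|m+\lambda\alpha|$ has $N_\nu<0<N_\nu'$ at the argument $kR$. Matching then shows that $\delta_m$ differs from the thin-string phase shift by an angle whose tangent is at most $\max(|J_\nu/N_\nu|,|J'_\nu/N'_\nu|)$ in modulus. This tends to zero as $|m|\to\infty$, uniformly in $\lambda$. Consequently

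$$
\exp i\Big(\sum_{m=-L}^{L-1}\theta_m-\lambda\Phi\Big)=S_{-L}\bar S_L\,e^{-i\lambda\Phi}\to1\qquad(L\to\infty)
$$

uniformly in $\lambda$. The exponent is continuous in $\lambda$ and vanishes at $\lambda=0$, so it tends to zero. We obtain

$$
\theta_m\ge0,\qquad\sum_m\theta_m=\Phi . \tag{18}
$$

This already proves $Y\le\Phi$: for vorticity of one sign the Iordanskii value is an upper bound on the lift.

It remains to show that $\theta_m\le4\epsilon$ when $\epsilon\le1/10$. Note that $B\le\epsilon k/R$. If $kR\le1$, Eq.(18) gives at once $\theta_m\le\Phi\le\pi\epsilon kR<4\epsilon$.

Let $kR>1$. From Eq.(16) one has $[r(\tilde u\tilde w-uw)]'=r(B/k)(u\tilde w+\tilde uw)$. Integration from the axis to infinity gives

$$
\sin{\theta_m\over2}={\pi\over2}\int_0^RB\,(u\tilde w+\tilde uw)\,r\,dr .
$$

Put $e_m=u'^2+\mu^2u^2/r^2+k^2u^2$ and $I_m=\int_0^Re_m\,r\,dr$. We have $k^2\tilde u^2\le2(u'^2+\mu^2u^2/r^2)$, and the analogous inequality for $\tilde w$. Hence $|u\tilde w+\tilde uw|\le(e_m+e_{m+1})/(\sqrt2k^2)$, and

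$$
\Big|\sin{\theta_m\over2}\Big|\le{\pi\epsilon\over2\sqrt2\,kR}\,(I_m+I_{m+1}). \tag{19}
$$

To bound $I_m$, consider $Q=r^2u'^2+(k^2r^2-\mu^2)u^2+ruu'$, which vanishes on the axis. In the core

$$
Q'=re_m-2\mu Bru^2\ge(1-\epsilon)\,re_m ,
$$

because $Br\le\epsilon k$ and $2k|\mu|u^2/r\le e_m$. Thus $(1-\epsilon)I_m\le Q(R)$.

Outside the core $\chi=\sqrt r\,u$ obeys $\chi''+q\chi=0$, where $q=k^2+(\tfrac14-\mu^2)/r^2$ and $\mu$ is constant. The function ${\cal E}=\chi'^2+q\chi^2$ tends to $2k/\pi$ at infinity, and $Q=r{\cal E}-u^2/2\le r{\cal E}$. There are two cases.

- If $|\mu|\ge\frac12$, then ${\cal E}'=q'\chi^2\ge0$, so ${\cal E}(R)\le2k/\pi$.
- If $|\mu|<\frac12$, then $({\cal E}/q)'=-q'\chi'^2/q^2\ge0$, so ${\cal E}(R)\le2q(R)/\pi k\le5k/2\pi$.

In both cases $I_m\le5kR/[2\pi(1-\epsilon)]$, and Eq.(19) gives

$$
\Big|\sin{\theta_m\over2}\Big|\le{5\epsilon\over2\sqrt2\,(1-\epsilon)}<1.97\,\epsilon<\sin2\epsilon . \tag{20}
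$$

This holds for every $\lambda$, so $\theta_m$, which starts from zero, never reaches $4\epsilon$. Eq.(14) now follows from Eq.(18), together with $\sin\theta\ge\theta-\theta^3/6$ and $1-\cos\theta\le\theta^2/2$.

For massless matter in 2+1 space-time, $\epsilon=\Omega_0R$ is the same for all particles. For a uniform core it equals $8GJ/R$. If the matter is in equilibrium, every energy shell carries momentum along the drift velocity, so Eq.(14) can be integrated in Eq.(7). In the covariant notation of Ref.[6], with $u_\mu$ the 3-velocity of the string and $T^\mu_\gamma$ the asymptotic energy-momentum tensor of the matter, the lift for $\epsilon\le1/10$ is

$$
F^\alpha_{\rm lift}=(1-\eta)\;8\pi GJ\,e^{\alpha\beta\gamma}u_\beta u_\mu T^\mu_\gamma,\qquad 0\le\eta\le\tfrac83\,\epsilon^2 . \tag{21}
$$

This holds at every temperature and every velocity of the string. In particular, the energy periodicity of the thin-string lift does not survive for this core. At $\Phi=\pi$ the thin string feels no lift, while the regular string feels more than 97% of the Iordanskii value. The quantity which is periodic for all lossless cores is $\det W$.

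*Iordanskii force on free vortex.*

We turn to phonons scattered by an unpinned vortex with circulation $\kappa$ in a Bose superfluid, and restore $\hbar$ and the sound velocity $c$. The exterior is now only asymptotically that of the string. Unlike the results above, this section therefore relies on the standard scattering theory of mutual friction, from which we take three statements.

(a) Scattering by the straight vortex is elastic. The force is given by Eqs.(6) and (7), with the angles $\theta_m=2(\delta_m-\delta_{m+1})$ [2,10].

(b) At large impact parameter the Doppler shift ${\bf p}\cdot{\bf v}_s$ fixes $\delta_{\pm\infty}=\mp\Phi/4$. Here $\Phi=\kappa p/\hbar v_G$ contains the exact group velocity $v_G$ [13].

(c) At long wavelength all phase shifts are small. The Born amplitude gives the leading order of each of them and of $\sigma_\parallel$ [2,14].

By (b) and (c), $\sum\theta_m=\Phi$ exactly. Hence

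$$
Y=\Phi-\tfrac16\sum_m\theta_m^3+O\Big(\sum_m|\theta_m|^5\Big). \tag{22}
$$

So the lift at third order requires the phase shifts only at first order.

For a free vortex the first-order amplitude follows from conservation of mass and momentum [14,15]. The source of scattered sound is $2\rho\,\partial_i\partial_j(v_{si}v_{1j})$, where ${\bf v}_1\parallel{\bf p}$ is the velocity in the incident wave. The amplitude is thus proportional to $(\hat{\bf p}\cdot\hat{\bf p}')\,\hat{\bf p}'\cdot\tilde{\bf v}_s({\bf q})$, where ${\bf q}$ is the momentum transfer and $\tilde{\bf v}_s\propto\hat{\bf z}\times{\bf q}/q^2$. With $s=p_\perp/p$ and the azimuthal scattering angle $\varphi$, its angular dependence is

$$
\left[1-s^2(1-\cos\varphi)\right]\cot{\varphi\over2}=\cot{\varphi\over2}-s^2\sin\varphi .
$$

The second term comes from the oscillation of the vortex in the sound wave.

The Fourier series $\cot(\varphi/2)=2\sum_{m\ge1}\sin m\varphi$ and the normalization (b) give the first-order phase shifts. They are $\delta_m=-(\Phi/4)\,{\rm sgn}\,m$, with an extra factor $1-s^2/2$ for $|m|=1$. Only four angles are nonzero at this order:

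$$
\theta_0=\theta_{-1}={\Phi\over2}\Big(1-{s^2\over2}\Big),\qquad\theta_1=\theta_{-2}={\Phi s^2\over4}. \tag{23}
$$

By (c), the sequence $\theta_m/\Phi$ converges to these values term by term, and its sum of squares converges to theirs. It therefore converges in mean square, which allows us to pass to the limit in the sum of cubes. Eq.(22) gives

$$
Y=\Phi-{\Phi^3\over24}\Big(1-{3\over2}s^2+{3\over4}s^4\Big)+o(\Phi^3). \tag{24}
$$

At normal incidence the cubic coefficient is $1/96$, against $1/6$ for the thin string.

If the oscillation of the vortex is omitted, one recovers the coefficient $1/24$ of Ref.[9]. The universality argument given there covers changes of $\delta_m$ which are even in $m$, whereas the oscillation is odd. The same term $-\Phi^3/24$, without the linear one, was found in Ref.[8]. Eq.(9) explains why: the regularization used there makes $\delta_{\pm\infty}=0$, and so removes the total AB phase.

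In Eq.(24) the core profile and the equation of state do not appear. Dispersion enters only through $v_G$ in $\Phi$, and it cancels from the leading term of $Y/\Phi$. That term gives $\kappa\rho_n$, with Landau's $\rho_n$ calculated from the exact spectrum.

In the correction one may use the linear spectrum. Then $\Phi=2\pi E/\hbar\omega$ with $\omega=2\pi c^2/\kappa$. For a singly quantized vortex $\hbar\omega=m_ac^2$, where $m_a$ is the atomic mass. The thermal averages are

$$
\langle s^2\rangle={4\over5},\qquad\langle s^4\rangle={24\over35},\qquad\langle E^2\rangle={6!\,\zeta(6)\over4!\,\zeta(4)}\,T^2={20\pi^2\over7}\,T^2 .
$$

The bracket in Eq.(24) averages to $11/35$, and

$$
D_\perp=\kappa\rho_n\left[1-{22\pi^4\over147}\Big({T\over\hbar\omega}\Big)^2+o(T^2)\right]. \tag{25}
$$

In a two-dimensional superfluid $s=1$ and $\langle E^2\rangle=20\,\zeta(5)T^2/\zeta(3)$. The coefficient $22\pi^4/147\approx14.6$ is then replaced by $5\pi^2\zeta(5)/6\zeta(3)\approx7.1$.

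*Conclusion.*

The gravitational AB effect fixes the sum of the deflection angles modulo $2\pi$, while the lift is the sum of their sines. The difference is controlled by the drag through Eq.(11), which cannot be improved for general lossless cores. The thin string saturates this bound. A wide regular core spreads the same phase over many small angles, and the Iordanskii force then persists at all temperatures. Strings with a deficit angle and collisions between the particles are outside our treatment.

For the free vortex the Iordanskii coefficient falls below $\kappa\rho_n$ by a universal fraction proportional to $T^2$. In $^4$He, where $m_ac^2\approx27$ K, this is about 0.3% of the phonon contribution at 0.4 K. Atomic condensates, in which $T/m_ac^2$ can be much larger, are better suited to a test of Eq.(25).
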